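\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\Id}{\operatorname{Id}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GSp}{\operatorname{GSp}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Fbar}{\overline{\F}_\ell}
\newcommand{\Vbar}{\overline{V}}
\renewcommand\labelenumi{(\theenumi)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
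\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{On strong counterexamples to the local-global principle\\ for isogenies of abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{2020 \emph{Mathematics Subject Classification}: Primary 11F80; Secondary 11G10, 14K15, 14L15.}
\footnotetext{\emph{Key words and phrases}: isogenies, abelian surfaces, local-global principle, finite flat group schemes.}}

\begin{abstract}
Let $A$ be an abelian surface over a number field $K$, and let $\ell$ be a prime such that almost every reduction of $A$ has an isogeny of degree $\ell$. A theorem of Lombardo and Verzobio gives conditions on the endomorphisms of $A$ that force $A[\ell]$ to be reducible once $\ell$ is large in terms of $K$. It was deduced from a classification of subgroups of $\GSp_4(\F_\ell)$. We give a short proof in which the only subgroup classification used is Dickson's for $\PGL_2$. The proof applies to every prime $\ell>121$ unramified in $K$. When $\End_K(A)\neq\Z$ it reduces to linear algebra, and applies to every odd prime unramified in $K$.
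\end{abstract}

\section{Introduction}

Let $A$ be an abelian variety over a number field $K$. Rational torsion points and rational isogenies of $A$ are inherited by almost all of its reductions, and one may ask whether the reductions detect them. For torsion points this problem goes back to Katz \cite{Katz}. For isogenies of prime degree $\ell$ between elliptic curves it was studied by Sutherland \cite{Suth} and by Anni \cite{Anni}, who showed that the answer is positive when $\ell$ exceeds a bound depending only on $K$. In dimension two, where Banwait \cite{Banwait} found examples with a negative answer, we consider the following form of the problem.

\begin{question}\label{q}
Let $A/K$ be an abelian surface, and assume that all but finitely many reductions of $A$ have an isogeny of degree $\ell$ over the residue field. Must the Galois module $A[\ell]$ be reducible?
\end{question}

Following \cite{LV}, we call $(A,\ell)$ a \textbf{strong counterexample} when the assumption holds and $A[\ell]$ is irreducible. At a place of good reduction not dividing $\ell$, such an isogeny exists exactly when Frobenius stabilises a line of $A[\ell]$. Chebotarev's theorem therefore gives the usual translation:

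\begin{lemma}\label{lem:cheb}
Strong counterexamples are the pairs $(A,\ell)$ for which $A[\ell]$ is irreducible and each element of $\Gal(\Kbar/K)$ acts on $A[\ell]$ with at least one eigenvalue in $\F_\ell$.
\end{lemma}

The main theorem of Lombardo and Verzobio \cite[Theorem 6.1]{LV} concerns surfaces that geometrically have real, quaternionic or complex multiplication, or are isogenous to the square of an elliptic curve without CM. For these surfaces it excludes strong counterexamples with
\[
\ell>\max\{2^9\cdot3^3\cdot5^2\cdot[K:\Q]+1,\ |\Delta_K|\},
\]
provided, in some of the cases, that a quadratic extension of $K$ over which $A$ acquires endomorphisms is unramified at $\ell$. Their proof has two stages. First, correcting earlier work of Cullinan \cite{Cullinan}, they descend through the maximal subgroups of $\Sp_4(\F_\ell)$ and $\GSp_4(\F_\ell)$ to classify the groups allowed by Lemma \ref{lem:cheb} \cite[\S\S3--5]{LV}. They then compare these groups with the image of Galois, separating cases according to the endomorphism ring and the splitting of $\ell$ in it. In the CM case this also requires a uniform bound on the index of the Galois image in the Mumford--Tate group.

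We prove the whole theorem directly, with a smaller constant. The four cases are written out in Section \ref{sec:statement}.

\begin{theorem}[Theorem \ref{thm:main}]
All the conclusions of \cite[Theorem 6.1]{LV} hold for every prime $\ell>121$ that is unramified in $K$, hence for $\ell>\max\{121,|\Delta_K|\}$. If $[K:\Q]$ is odd, they also hold for every prime $\ell>120[K:\Q]+1$.
\end{theorem}

For surfaces that have non-trivial endomorphisms over $K$ itself, which are the subject of \cite[Corollary 6.2]{LV}, the prime does not need to be large. Put $\ell^*=(-1)^{(\ell-1)/2}\ell$.

\begin{corollary}[Corollary \ref{cor:End}]
Let $\ell$ be an odd prime with $\sqrt{\ell^*}\notin K$. If $\End_K(A)\neq\Z$, then $(A,\ell)$ is not a strong counterexample.
\end{corollary}

The proof has three steps. We write $\rho$ for the representation on $A[\ell]$ and $\chi$ for the mod-$\ell$ cyclotomic character.
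\begin{enumerate}
\item If $\chi(\sigma)$ is not a square, one rational eigenvalue $x$ of $\rho(\sigma)$ produces a different one, $\chi(\sigma)/x$. This shows that a strong counterexample is \emph{absolutely} irreducible. The corollary follows, and from then on we can work over $\Fbar$, where split and inert primes behave alike.
\item The geometric endomorphisms express $A[\ell]\otimes\Fbar$ in terms of planes. Inertia at $\ell$ has large projective image on these planes, because a smooth group of dimension two cannot contain a product of three non-trivial connected finite group schemes. With the eigenvalue condition, Dickson's theorem then leaves only dihedral groups.
\item The dihedral structure gives two elements satisfying $\rho(\sigma)^2=-\chi(\sigma)\Id$, on which the values of $\chi$ differ by a non-square. One of them has no eigenvalue in $\F_\ell$.
\end{enumerate}

Several ideas come from earlier work. Step (3) is modelled on the case of elliptic curves, where one shows that a Cartan subgroup has square determinants and then considers inertia; see \cite[Lemma 1]{Suth} and \cite[\S\S3--4]{Anni}. Matrices with scalar square also serve as obstructions in \cite[\S\S4--5]{LV}. Combining inertia with Dickson's theorem is Serre's method \cite{Serre}, and the results of Grothendieck and Raynaud that we quote are used for similar purposes in \cite{LarsonVaintrob} and \cite[\S6.2]{LV}. The arguments for Lemma \ref{lem:irr} are adapted from \cite[\S2.2, \S6.6]{LV}, and a count of the eigenvalues of an $\F_{\ell^2}$-linear map occurs, after the classification, in \cite[\S6.4]{LV}. Tensor decompositions such as \eqref{eq:tensor} are standard; see for example \cite{FG}.

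No result of \cite{LV} is assumed, and no computer calculation is involved. We do not reprove the classification in \cite[\S\S3--5]{LV}, which has independent interest and also applies to surfaces with $\End_{\Kbar}(A)=\Z$.

\subsection{Notation}
We fix a number field $K$ with discriminant $\Delta_K$ and absolute Galois group $G_K$, an abelian surface $A/K$, and an odd prime $\ell$. We set
\[
V=A[\ell],\qquad \Vbar=V\otimes\Fbar,\qquad B=\End_{\Kbar}(A)\otimes\Q,\qquad R=\End_{\Kbar}(A)\otimes\Z_{(\ell)}.
\]
The algebra $R/\ell R$ embeds in $\End(V)$, and $\sigma\in G_K$ acts on it as conjugation by $\rho(\sigma)$. Every non-zero element of $B$ has a rational multiple in $R\setminus\ell R$. An eigenvalue is \textbf{rational} if it lies in $\F_\ell$. The multiplier of $g\in\GSp_4(\F_\ell)$ is denoted by $\lambda(g)$. A similitude that stabilises a non-degenerate plane acts on it with determinant equal to its multiplier.

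\subsection{Structure of the paper}
Section \ref{sec:prelim} recalls standard facts on endomorphisms, polarisations and $\PGL_2$. Section \ref{sec:hasse} carries out step (1). In Section \ref{sec:strong} we state the main theorem, establish the bound on inertia, and treat the possible endomorphism algebras.

\section{Preliminaries}\label{sec:prelim}

\subsection{Endomorphism rings}\label{sec:end}
A polarisation of $A$ over $K$ defines a Rosati involution $\dagger$ on $B$, which commutes with $G_K$. We call $x\in B$ \textbf{symmetric} if $x^\dagger=x$, and \textbf{skew} if $x^\dagger=-x$. The main theorem concerns the following cases of the classification of endomorphism algebras; see \cite[\S21]{Mumford} and \cite[\S4]{FKRS}.
\begin{itemize}
\item $B$ is a real quadratic field. Then $\dagger$ is the identity.
\item $B$ is a quaternion algebra over $\Q$. We include the split algebra $\Mat_2(\Q)$, which occurs when $A_{\Kbar}$ is isogenous to the square of an elliptic curve without CM. There is an isomorphism $B\otimes\mathbb{R}\cong\Mat_2(\mathbb{R})$ taking $\dagger$ to transposition.
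\item $B$ is a CM field. Then $B$ is quartic, $\dagger$ is complex conjugation, and $A_{\Kbar}$ is simple. By \cite[\S8.5, Proposition 30]{Shimura}, all endomorphisms are defined over the compositum of $K$ with the reflex field. The reflex field lies in the normal closure of $B/\Q$.
\end{itemize}

In the quaternion case the skew elements form a line $\Q\alpha$. As $\alpha$ corresponds to a real antisymmetric matrix, $\alpha^2$ is a negative rational number and $\Q(\alpha)$ is a quadratic field. Since $B$ has dimension $2$ over this field, the only subalgebras containing $\alpha$ are $\Q(\alpha)$ and $B$. The line $\Q\alpha$ is Galois-stable, so there is a character $\varepsilon:G_K\to\{\pm1\}$ with
\[
\sigma(\alpha)=\varepsilon(\sigma)\alpha .
\]

\begin{lemma}\label{lem:exist}
Suppose that $B$ is a quaternion algebra, and let $K'$ be the fixed field of $\ker\varepsilon$. Then $\End_{K'}(A)\otimes\Q$ is $\Q(\alpha)$ or $B$. If $\End_K(A)=\Z$, then $[K':K]=2$ and $\End_{K'}(A)\otimes\Q=\Q(\alpha)$.
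\end{lemma}
\begin{proof}
The first claim holds because $\alpha$ is defined over $K'$. If $\End_K(A)=\Z$, then $\varepsilon\neq1$. Suppose that, in addition, all of $B$ is defined over $K'$. By the Skolem--Noether theorem, the generator of $\Gal(K'/K)$ acts as conjugation by some $b\in B\setminus\Q$. Then $b$ is fixed by $G_K$, a contradiction.
\end{proof}

\subsection{Consequences of irreducibility}

\begin{lemma}\label{lem:irr}
Suppose that $V$ is an irreducible $G_K$-module.
\begin{enumerate}
\item $A$ has a polarisation over $K$ of degree prime to $\ell$.
\item The algebra $R/\ell R$ is semisimple.
\item If $\gamma\in R\setminus\ell R$ satisfies $\sigma(\gamma)=\pm\gamma$ for every $\sigma\in G_K$, then $\gamma$ acts invertibly on $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take a polarisation $\varphi$ over $K$ of least degree. If $\ell\mid\deg\varphi$, the submodule $V\cap\ker\varphi$ is non-zero, hence equal to $V$. Then $\varphi/\ell$ is a polarisation \cite[\S23, Theorem 3]{Mumford}, defined over $K$ and of smaller degree.

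(2) The Jacobson radical $\mathfrak{n}$ is nilpotent and Galois-stable. So $\mathfrak{n}V$ is a proper submodule of $V$, which gives $\mathfrak{n}V=0$ and $\mathfrak{n}=0$.

(3) The kernel of $\gamma$ on $V$ is a proper submodule.
\end{proof}

Whenever $V$ is irreducible we use a polarisation as in (1). Its Weil pairing is a non-degenerate alternating form $\omega$ on $V$, for which $\rho(\sigma)$ is a similitude with multiplier $\chi(\sigma)$. The involution $\dagger$ preserves $R$, and $\omega(\gamma x,y)=\omega(x,\gamma^\dagger y)$ for $\gamma\in R$ and $x,y\in V$.

\subsection{Group theory}

\begin{theorem}[{Dickson; see \cite[Theorem 2.47]{DDT}}]\label{thm:dickson}
A finite subgroup of $\PGL_2(\Fbar)$ that fixes no point of the projective line is either conjugate to $\PSL_2(\F_{\ell^m})$ or $\PGL_2(\F_{\ell^m})$ for some $m\geq1$, or isomorphic to $A_4$, $S_4$ or $A_5$, or dihedral of order $2m$ with $m\geq2$ prime to $\ell$.
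\end{theorem}

The groups $\PSL_2(\F_{\ell^m})$ and $\PGL_2(\F_{\ell^m})$ contain $\PSL_2(\F_\ell)$, hence an element of order $(\ell+1)/2$. To exclude such elements we will use the exponent
\[
N=\ell(\ell-1)\equiv2\pmod{\ell+1}.
\]

\begin{lemma}\label{lem:2x2}
Let $M\in\GL_2(\Fbar)$.
\begin{enumerate}
\item If the image of $M$ in $\PGL_2(\Fbar)$ has order $2$, then $M^2=-\det(M)\Id$.
\item If $\det M\in\F_\ell$ and $M$ has a rational eigenvalue, then $M^N=\Id$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the matrix $\tr(M)M=M^2+\det(M)\Id$ is scalar and $M$ is not, so $\tr M=0$. In (2), both eigenvalues are rational, so $M^{\ell-1}$ is unipotent.
\end{proof}

\section{Hasse subgroups of \texorpdfstring{$\GSp_4(\F_\ell)$}{GSp4}}\label{sec:hasse}

\begin{definition}
A subgroup of $\GL_4(\F_\ell)$ is \textbf{Hasse} if it is irreducible on $\F_\ell^4$ and each of its elements has a rational eigenvalue.
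\end{definition}

The following is the only general fact about these groups that we need.

\begin{proposition}\label{prop:abs}
Let $G\leq\GSp_4(\F_\ell)$ be a Hasse subgroup containing an element whose multiplier is not a square. Then the commutant of $G$ in $\End(\F_\ell^4)$ is $\F_\ell$. Equivalently, $G$ is absolutely irreducible.
\end{proposition}
\begin{proof}
Write $X=\F_\ell^4$. The commutant $D$ is a finite division ring, hence a field. Suppose that $D\neq\F_\ell$, so that $\dim_DX\leq2$.

Let $g\in G$ have non-square multiplier, and let $x$ be a rational eigenvalue of $g$. Since $g$ has the same eigenvalues as its adjoint $\lambda(g)g^{-1}$, the element $\lambda(g)/x$ is also an eigenvalue. It differs from $x$ because $\lambda(g)$ is not a square. The two eigenspaces are $D$-subspaces, so $\dim_DX=2$ and
\[
{\det}_D(g)=\lambda(g).
\]
The elements with non-square multiplier form the complement of a proper subgroup, so they generate $G$. The displayed identity therefore holds on all of $G$.

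Now let $g\in G$ be arbitrary. Its characteristic polynomial over $D$ is quadratic, with one root and the constant term in $\F_\ell$. Hence $\tr_D(g)\in\F_\ell$. By linearity, $\tr_D$ takes values in $\F_\ell$ on the $\F_\ell$-span of $G$. But by the double centraliser theorem this span is $\End_D(X)\cong\Mat_2(D)$, on which the trace takes every value in $D$. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:End}
Let $(A,\ell)$ be a strong counterexample with $\ell$ odd and $\sqrt{\ell^*}\notin K$. Then $\Vbar$ is irreducible and $\End_K(A)=\Z$.
\end{corollary}
\begin{proof}
The condition $\sqrt{\ell^*}\notin K$ means that $\chi$ takes a non-square value. By Lemmas \ref{lem:cheb} and \ref{lem:irr}(1), the proposition applies to $\rho(G_K)$. The ring $\End_K(A)/\ell\End_K(A)$ embeds in the commutant, so $\End_K(A)$ has rank $1$.
\end{proof}

\section{Strong counterexamples}\label{sec:strong}

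\subsection{Statement of the main result}\label{sec:statement}

We say that $\ell$ is \textbf{admissible} for $K$ if some place $v\mid\ell$ of $K$ has odd ramification index $e=e(v\mid\ell)$ with $\ell>120e+1$. Every prime $\ell>121$ unramified in $K$ is admissible, and in particular so is every prime greater than
\[
C_1=\max\{121,|\Delta_K|\}.
\]
If $[K:\Q]$ is odd, then some place above $\ell$ has odd ramification index, so every prime $\ell>120[K:\Q]+1$ is admissible.

\begin{theorem}\label{thm:main}
Let $A$ be an abelian surface over a number field $K$, and let $\ell$ be a prime admissible for $K$, for instance any prime $\ell>C_1$.
\begin{enumerate}
\item Suppose that $B$ is a real quadratic field. All the endomorphisms of $A$ are defined over an extension $K'/K$ of degree at most $2$. If $K'/K$ is unramified above $\ell$, for instance if $K'=K$, then $(A,\ell)$ is not a strong counterexample.
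\item Suppose that $A_{\Kbar}$ is isogenous to the square of an elliptic curve without CM. Over some extension $K'/K$ of degree at most $3$ (in fact, at most $2$), either $A$ is isogenous to a product of elliptic curves or its endomorphism algebra is a quadratic field. If some extension with this property has degree $1$ or $3$, or has degree $2$ and is unramified above $\ell$, then $(A,\ell)$ is not a strong counterexample.
\item Suppose that $B$ is a division quaternion algebra. If $\End_K(A)\neq\Z$, then $(A,\ell)$ is not a strong counterexample. If $\End_K(A)=\Z$, there is a quadratic extension $K'/K$ for which $\End_{K'}(A)$ is an order in a quadratic field. If some such extension is unramified above $\ell$, then $(A,\ell)$ is not a strong counterexample.
\item Suppose that $B$ is a CM field. Then $(A,\ell)$ is not a strong counterexample.
\end{enumerate}
\end{theorem}

From now on $\ell$ is admissible, $v$ and $e$ are as in the definition, and $I\leq G_K$ is an inertia group at $v$. In particular $(\ell+1)/2>24$.

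Wild inertia is a pro-$\ell$ group, and the tame quotient of $I$ is isomorphic to $\prod_{p\neq\ell}\Z_p$. So the finite quotients of $I$ of order prime to $\ell$ are cyclic, and $I$ has a unique open normal subgroup $J$ of index $120$. Moreover,
\begin{equation}\label{eq:J}
\text{$J$ has trivial image in every finite quotient of $I$ of exponent dividing $120$.}
\end{equation}
By \cite[\S1.8]{Serre} we have $\chi(I)=(\F_\ell^\times)^e$. Since $e$ is odd, we can fix an element
\[
\tau\in I\quad\text{such that $\chi(\tau)$ is not a square.}
\]
Since $120e<\ell-1$, the group $\chi(J)=(\F_\ell^\times)^{120e}$ is a non-trivial group of squares.

\subsection{A lower bound on the image of inertia}

We quote two classical results.

\begin{theorem}[Grothendieck \cite{SGA}]\label{thm:groth}
Let $p\neq\ell$ be a prime.
\begin{enumerate}
\item Every element of $I$ acts on $T_pA$ with characteristic polynomial in $\Z[t]$. The elements acting unipotently form an open normal subgroup $I'$, and $A$ is semistable over any extension whose inertia group lies in $I'$.
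\item Let $L$ be a complete discretely valued extension of $K_v$ over which $A$ is semistable, and let $\mathcal{A}^0$ be the identity component of its N\'eron model. The finite part of $\mathcal{A}^0[\ell]$ is a finite flat closed subgroup scheme of $\mathcal{A}^0$. If $V^f\subseteq V$ is its group of $\overline{L}$-points, the inertia group of $L$ acts trivially on $V/V^f$.
\end{enumerate}
\end{theorem}

For (1) see \cite[3.5--3.8 and Th\'eor\`eme 4.3]{SGA} and \cite[Theorem 4.2]{SZ}. For (2) see \cite[2.2.3 and Proposition 5.6]{SGA}.

\begin{theorem}[{Raynaud \cite[Th\'eor\`eme 3.3.3]{Raynaud}}]\label{thm:raynaud}
Let $\mathcal{O}$ be a complete discrete valuation ring of mixed characteristic $(0,\ell)$, with absolute ramification index less than $\ell-1$. Two finite flat commutative $\mathcal{O}$-group schemes killed by $\ell$ are isomorphic if their generic fibres are.
\end{theorem}

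\begin{proposition}\label{prop:inertia}
Suppose that $V$ is irreducible, so that $\omega$ is defined. There is no non-degenerate plane in $\Vbar$ on which $J$ acts by scalars.
\end{proposition}
\begin{proof}
Suppose that $J$ acts on such a plane through a character $\theta$. Then $\theta^2=\chi|_J$. As $\chi(J)$ is a non-trivial group of squares, $\theta$ is non-trivial and takes values in $\F_\ell^\times$. The $\theta$-eigenspace of $\Vbar$ is thus defined over $\F_\ell$. Since $\omega$ does not vanish on it, it contains vectors $x,y\in V$ with $\omega(x,y)\neq0$. We obtain a decomposition of $J$-modules
\[
V=V_1\oplus V_2\oplus V_3=\langle x\rangle\oplus\langle y\rangle\oplus\langle x,y\rangle^\perp .
\]
The determinants of the summands are $\theta$, $\theta$ and $\chi|_J$, so $J$ acts unipotently on none of them.

Let $L$ be the completion of the extension of $K_v^{\mathrm{nr}}$ cut out by $J$. Its residue field is algebraically closed, its absolute Galois group is $J$, and its ramification index is $120e<\ell-1$. By Theorem \ref{thm:groth}(1), the eigenvalues of an element of $I$ on $T_pA$ are roots of unity of degree at most $4$ over $\Q$. Their orders lie in $\{1,2,3,4,5,6,8,10,12\}$, so $I/I'$ has exponent dividing $120$. By \eqref{eq:J} we have $J\subseteq I'$, and $A_L$ is semistable.

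Let $\mathcal{G}$ be the identity component of the finite part of $\mathcal{A}^0[\ell]$, and let $V^0=\mathcal{G}(\overline{L})$. The group $J$ acts trivially on $V/V^f$ by Theorem \ref{thm:groth}(2), and on $V^f/V^0$ by the connected-\'etale sequence. Hence no $V_i$ embeds in $V/V^0$, that is, $V_i\cap V^0\neq0$ for $i=1,2,3$.

Let $\mathcal{G}_i$ be the schematic closure of $V_i\cap V^0$ in $\mathcal{G}$, and let $\mathcal{H}$ be the closure of the direct sum of these three modules. Theorem \ref{thm:raynaud} gives
\[
\mathcal{H}\cong\mathcal{G}_1\times\mathcal{G}_2\times\mathcal{G}_3 .
\]
The special fibre of each $\mathcal{G}_i$ is connected of order greater than $1$, so it has non-zero tangent space. The tangent space of the special fibre of $\mathcal{H}$ therefore has dimension at least $3$. This is impossible, since $\mathcal{H}$ is a closed subgroup of $\mathcal{A}^0$, which is smooth of relative dimension $2$.
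\end{proof}

\begin{remark}
Raynaud's bounds on the exponents of fundamental characters \cite[Corollaire 3.4.4]{Raynaud} would not suffice here. Over $L$ they allow the $60e$-th power of the fundamental character of level $1$, whose square is $\chi|_J$.
\end{remark}

\subsection{Preliminary lemmas}\label{sec:lemmas}

\emph{In Sections \ref{sec:lemmas}--\ref{sec:cm} we assume that $(A,\ell)$ is a strong counterexample.} Since $\chi(\tau)$ is not a square, Corollary \ref{cor:End} shows that $\Vbar$ is irreducible and $\End_K(A)=\Z$.

We call $\sigma\in G_K$ \textbf{special} if $\rho(\sigma)^2=-\chi(\sigma)\Id$.

\begin{lemma}\label{lem:special}
If $\sigma$ is special, then no odd power of $\sigma\tau$ is special.
\end{lemma}
\begin{proof}
If $\sigma'$ is special, then $-\chi(\sigma')$ is the square of a rational eigenvalue of $\rho(\sigma')$. So the values of $\chi$ on two special elements differ by a square. For $m$ odd, the ratio $\chi((\sigma\tau)^m)/\chi(\sigma)=\chi(\sigma)^{m-1}\chi(\tau)^m$ is not a square.
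\end{proof}

\begin{lemma}\label{lem:dihedral}
Let $H$ be an open subgroup of $G_K$ containing $I$, and let $r:H\to\PGL_2(\Fbar)$ be a homomorphism with open kernel. Suppose that
\begin{enumerate}
\item[(a)] $r(H)$ fixes no point of the projective line;
\item[(b)] $r(J)\neq\{1\}$;
\item[(c)] $r(H)$ has no element of order $(\ell+1)/2$.
\end{enumerate}
Then there is a non-trivial character $\eta:H\to\{\pm1\}$ such that $\eta(\tau)=1$, and such that $r(\sigma)$ has order $2$ whenever $\eta(\sigma)=-1$.
\end{lemma}
\begin{proof}
The groups $A_4$, $S_4$ and $A_5$ have exponent dividing $120$, so by (b) and \eqref{eq:J} the group $r(H)$ is none of them. By (a), (c) and Theorem \ref{thm:dickson}, it is dihedral of order prime to $\ell$. Let $\eta$ be the character that is $1$ on the rotations and $-1$ on the reflections. The group $r(I)$ has order prime to $\ell$, so it is cyclic. By (b) and \eqref{eq:J} its order exceeds $2$, so it is generated by a rotation. Hence $\eta(\tau)=1$.
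\end{proof}

We will also use the fact that two non-trivial characters with values in $\{\pm1\}$ are simultaneously $-1$ at some element, because no group is the union of two proper subgroups.

\subsection{Real multiplication}

In the next proposition $B$ is arbitrary.

\begin{proposition}\label{prop:real}
There is no symmetric element $\gamma\in B\setminus\Q$ that is fixed by $I$ and satisfies $\sigma(\gamma)=\pm\gamma$ for every $\sigma\in G_K$.
\end{proposition}
\begin{proof}
Suppose that $\gamma$ exists, and scale it to lie in $R\setminus\ell R$. Since $\End_K(A)=\Z$, the stabiliser $H\supseteq I$ of $\gamma$ has index $2$ in $G_K$, and $\gamma^2\in\Q$. Fix $g\in G_K\setminus H$.

By Lemma \ref{lem:irr}(3), $\gamma^2$ acts on $\Vbar$ as a non-zero scalar $c^2$. So $\Vbar=W_+\oplus W_-$, where $\gamma$ acts on $W_\pm$ as $\pm c$. These subspaces are preserved by $H$ and exchanged by $g$, so they are planes. They are orthogonal because $\gamma$ is symmetric, hence they are non-degenerate. In particular $H$ acts on each of them with determinant $\chi$.

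We check the hypotheses of Lemma \ref{lem:dihedral} for the two maps $r_\pm:H\to\PGL(W_\pm)$. By symmetry it is enough to consider $r_+$.
\begin{enumerate}
\item[(a)] If $H$ stabilised a line $Y\subset W_+$, then $G_K$ would stabilise the plane $Y+gY$. But $\Vbar$ is irreducible.
\item[(b)] This is Proposition \ref{prop:inertia}.
\item[(c)] Suppose that $r_+(h)$ has order $(\ell+1)/2$, and put $k=h^N$. Then $r_+(k^N)=r_+(h)^4\neq1$. By Lemma \ref{lem:2x2}(2), $k$ has no rational eigenvalue on $W_+$, and hence neither does $h$. So $h$ has a rational eigenvalue on $W_-$, and by the same lemma $k$ is the identity on $W_-$. The conjugate $gkg^{-1}$ is then the identity on $W_+$ and has no rational eigenvalue on $W_-$. Thus $k\cdot gkg^{-1}$ has no rational eigenvalue on $\Vbar$, contradicting Lemma \ref{lem:cheb}.
\end{enumerate}
Let $\eta_\pm$ be the resulting characters, and choose $\sigma\in H$ with $\eta_+(\sigma)=\eta_-(\sigma)=-1$. The same equalities hold for $\sigma\tau$. Applying Lemma \ref{lem:2x2}(1) on both planes, we find that $\sigma$ and $\sigma\tau$ are special. This contradicts Lemma \ref{lem:special}.
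\end{proof}

\subsection{Quaternion algebras and squares of elliptic curves}

\begin{proposition}\label{prop:quat}
Suppose that $B$ is a quaternion algebra, split or not, and let $\alpha$ and $\varepsilon$ be as in Section \ref{sec:end}. Then $\varepsilon(\tau)=-1$, and $\End_{K'}(A)=\Z$ for every cubic extension $K'/K$.
\end{proposition}
\begin{proof}
We first write $\rho$ as a tensor product. Scale $\alpha$ to lie in $R\setminus\ell R$. By Lemma \ref{lem:irr}(3) the rational number $\alpha^2$ is a unit at $\ell$, so $\alpha\in R^\times$. Let $\beta\in R\setminus\ell R$ be symmetric of reduced trace zero. It anticommutes with $\alpha$, as one sees in $\Mat_2(\mathbb{R})$, so $\alpha\beta-\beta\alpha=2\alpha\beta\notin\ell R$. Thus $R/\ell R$ is non-commutative. It has dimension $4$ and is semisimple by Lemma \ref{lem:irr}(2), so $R\otimes\Fbar\cong\End(U)$ for a plane $U$ over $\Fbar$.

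The involution induced by $\dagger$ on $\End(U)$ is the adjoint for a non-degenerate form $b$ on $U$, which is symmetric or alternating. As $\ell$ is odd, $R$ is the direct sum of its symmetric and skew parts, so the skew elements of $\End(U)$ form a line. For an alternating form they would span a space of dimension $3$. Hence $b$ is symmetric.

Take an orthonormal basis of $U$, with matrix units $e_{ij}=e_{ji}^\dagger$, and put $W=e_{11}\Vbar$. Then $\Vbar$ is the orthogonal sum of $W$ and $e_{21}W$, and $e_{21}$ is an isometry between them. In other words, $W$ is a non-degenerate plane and
\[
(\Vbar,\omega)=(U,b)\otimes(W,\omega|_W),
\]
with $R$ acting on the first factor.

Each $\sigma\in G_K$ acts on $\End(U)$ by an automorphism commuting with $\dagger$. This automorphism is conjugation by a similitude $u_\sigma$ of $b$, which we scale to be an isometry. Then $u_\sigma$ is unique up to sign. Since $(u_\sigma\otimes\Id)^{-1}\rho(\sigma)$ commutes with $\End(U)$, we can write
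\begin{equation}\label{eq:tensor}
\rho(\sigma)=u_\sigma\otimes w_\sigma,\qquad \det u_\sigma=\varepsilon(\sigma),\qquad \det w_\sigma=\chi(\sigma).
\end{equation}
The second equality comes from the identity $u\alpha u^T=\det(u)\alpha$ for an antisymmetric $2\times2$ matrix $\alpha$, and the third from comparing multipliers. We note two cases in which $u_\sigma^2=\Id$:
\begin{enumerate}
\item[(i)] if $\varepsilon(\sigma)=-1$, then $u_\sigma$ is an isometry of a plane with determinant $-1$, hence a reflection;
\item[(ii)] if $\sigma$ acts trivially on $B$, then $u_\sigma=\pm\Id$.
\end{enumerate}

Every $\sigma\in G_K$ acts with finite order on the three-dimensional $\Q$-space of elements of $B$ of reduced trace zero. Roots of unity of degree at most $3$ over $\Q$ have order dividing $12$, so $\sigma^{12}$ acts trivially on $B$. By \eqref{eq:J}, so does $J$. We can now apply Lemma \ref{lem:dihedral} to the homomorphism $r:G_K\to\PGL(W)$ sending $\sigma$ to the class of $w_\sigma$.
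\begin{enumerate}
\item[(a)] A stable line $Y\subset W$ would give a stable plane $U\otimes Y\subset\Vbar$.
\item[(b)] If $r(J)$ were trivial, then by (ii) $J$ would act by scalars on $\Vbar$, contradicting Proposition \ref{prop:inertia}.
\item[(c)] For every $\sigma$ we have $\rho(\sigma^{12})=\pm\Id\otimes w_{\sigma^{12}}$, so $w_{\sigma^{12}}$ has a rational eigenvalue. Lemma \ref{lem:2x2}(2) gives $r(\sigma)^{12N}=1$. Since $12N\equiv24\pmod{\ell+1}$, the integer $(\ell+1)/2$ does not divide $12N$.
\end{enumerate}
Let $\eta$ be the resulting character. As $\End_K(A)=\Z$, the character $\varepsilon$ is non-trivial, so we can choose $\sigma$ with $\varepsilon(\sigma)=\eta(\sigma)=-1$. By \eqref{eq:tensor}, (i) and Lemma \ref{lem:2x2}(1), $\sigma$ is special.

By Lemma \ref{lem:special}, the element $\sigma'=(\sigma\tau)^3$ is not special. However $\eta(\sigma')=-1$, so $w_{\sigma'}^2=-\chi(\sigma')\Id$. It follows that $u_{\sigma'}^2\neq\Id$, so $\sigma'$ falls under neither (i) nor (ii). From (i) we get $1=\varepsilon(\sigma')=-\varepsilon(\tau)$, which is the first claim. From (ii) we get that the subalgebra of $B$ fixed by $\sigma'$ is proper. It contains $\alpha$, so it equals $\Q(\alpha)$.

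Finally, let $K'/K$ be cubic. The cube of any permutation of three letters has a fixed point, so $\sigma'$ lies in a conjugate of $\Gal(\Kbar/K')$. As $\Q(\alpha)$ is Galois-stable, this gives $\End_{K'}(A)\subseteq\Q(\alpha)$. The field of definition of $\alpha$ is quadratic over $K$, so it is not contained in $K'$. Hence $\End_{K'}(A)=\Z$.
\end{proof}

\begin{remark}
In \cite[\S6.5]{LV} the cubic case is referred to Clifford's theorem, which applies when $K'/K$ is Galois. For a non-normal cubic extension, irreducibility alone is not enough. Indeed, let $E/K$ be an elliptic curve without CM and let $A$ be the kernel of the trace map $\operatorname{Res}_{K'/K}E_{K'}\to E$. Then $A[\ell]$ is the tensor product of $E[\ell]$ with the standard representation of $S_3$. It is irreducible for large $\ell$, although $A_{K'}$ is isogenous to a product. Proposition \ref{prop:quat} covers these extensions too.
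\end{remark}

\subsection{Complex multiplication by a quartic CM field}\label{sec:cm}

\begin{proposition}\label{prop:cm}
The algebra $B$ is not a CM field.
\end{proposition}
\begin{proof}
Suppose that it is. By Lemma \ref{lem:irr}(2), $R/\ell R$ is a product of finite fields, so $\ell$ does not divide the discriminant of the order $\End_{\Kbar}(A)$. Hence $\ell$ is unramified in $B$, in its normal closure, and in the reflex field. By the result of Shimura recalled in Section \ref{sec:end}, $I$ acts trivially on $B$.

Write the maximal totally real subfield of $B$ as $\Q(\gamma)$ with $\gamma^2\in\Q$. Then $\gamma$ is symmetric, and every automorphism of $B$ sends it to $\pm\gamma$. This contradicts Proposition \ref{prop:real}.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first check that the extensions $K'$ exist. In (1), take the field cut out by $G_K\to\Aut(B)\cong\Z/2\Z$. In (2) and (3), use Lemma \ref{lem:exist}, noting that $A_{K'}$ is isogenous to a product of elliptic curves if $\End_{K'}(A)\otimes\Q=\Mat_2(\Q)$.

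Suppose now that $(A,\ell)$ is a strong counterexample. Proposition \ref{prop:cm} excludes case (4). In each situation to be excluded in (1), (2) and (3), we are given an extension $K'/K$ with $\End_{K'}(A)\neq\Z$ that is trivial, or cubic, or quadratic and unramified above $\ell$.
\begin{itemize}
\item If $K'=K$, this contradicts Corollary \ref{cor:End}.
\item If $K'/K$ is cubic, we are in case (2), and this contradicts Proposition \ref{prop:quat}.
\item Let $K'/K$ be quadratic and unramified above $\ell$. Since $\End_K(A)=\Z$, the generator of $\Gal(K'/K)$ has a non-zero $(-1)$-eigenspace on $\End_{K'}(A)\otimes\Q$. This eigenspace is stable under $\dagger$, so it contains an element $\gamma\neq0$ that is symmetric or skew. We have $\gamma\notin\Q$ and $\sigma(\gamma)=\pm\gamma$ for all $\sigma\in G_K$, and $I$ fixes $\gamma$. If $\gamma$ is symmetric, this contradicts Proposition \ref{prop:real}. If $\gamma$ is skew, then $B$ is a quaternion algebra and $\gamma\in\Q\alpha$. So $\varepsilon(\tau)=1$, which contradicts Proposition \ref{prop:quat}.\qedhere
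\end{itemize}
\end{proof}

\end{document}
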